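\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
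\newcommand{\cW}{\mathcal W}
\newcommand{\sM}{\mathscr M}
\newcommand{\ft}{\mathfrak t}

\begin{document}
\begin{center}
{\Large\bf The $S$-matrix of a compact orbifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the modular transformations of trace functions of $V^G$, where $G$ is any compact automorphism group of a simple $C_2$-cofinite vertex operator algebra $V$ of CFT type. The $S$-matrix becomes an integral over the twisted sectors. If $V$ is strongly rational, we express its kernel through the twisted $S$-matrices of automorphisms of finite order, and we prove that the modular group acts unitarily.
\end{abstract}

\section{Introduction}

A basic task of orbifold theory is to recover the modular properties of $V^G$ from the twisted $V$-modules. For regular $V$ and finite $G$ this was done by Dong, Ren and Xu \cite{DRX2}. They decompose an irreducible twisted module as $M=\bigoplus_\lambda W_\lambda\otimes M_\lambda$ under its stabilizer $G_M$, and write the $S$-transform of the trace function of $M_\lambda$ in terms of the twisted $S$-matrix $(S_{M,N})$ of \cite{DLM2}. The result is called the restricted $S$-matrix, since only the $V^G$-modules inside twisted modules take part. Riesen \cite{R} has since proved that $C_2$-cofiniteness and strong rationality pass to all finite orbifolds. So in that setting the restricted $S$-matrix is the whole $S$-matrix. He also deduces modular invariance of pseudo-traces for finite orbifolds of nonrational $V$. The formula of \cite{DRX2} has been extended to superalgebras \cite{DRY} and worked out for cyclic permutations of any order \cite{DXY}. In all of this work $G$ is finite.

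Many important vertex operator algebras are orbifolds by compact groups of positive dimension. Examples are the Heisenberg algebras, their $\Z_2$-orbifolds, the Virasoro algebra $L(1,0)$ and the singlet algebras. Such orbifolds have infinitely many irreducible modules, so they are neither rational nor $C_2$-cofinite. In examples their characters transform by integral kernels, which have been found by explicit calculation \cite{ZZ,GS,CrM}. The physical picture of a continuum of twisted sectors is described in \cite{GS}. We know of no general formula.

In this paper we allow $G$ to be any compact group, and we do not require $V$ to be rational. We show that the $M_\lambda$ are irreducible $V^G$-modules, and that the $S$-transform of $Z_{M_\lambda}$ is an integral over $h\in G_M$ of pseudo-traces on the $h$-twisted modules (Theorem \ref{main}). If these modules are semisimple for almost all $h$, the formula reads
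\begin{equation}\label{intro}
Z_{M_\lambda}(v,-1/\tau)=\tau^{\wt[v]}\int_{G_M}\lambda(\bar h^{-1})\sum_{N\in\sM(h,g^{-1})}S_{M,N}\sum_{\mu\in\Lambda_N}\mu(\overline{g^{-1}})\,Z_{N_\mu}(v,\tau)\,dh ,
\end{equation}
where $M$ is $g$-twisted. The contribution of each Borel set of sectors is uniquely determined (Proposition \ref{unique}). For finite $G$ and regular $V$, (\ref{intro}) is the formula of \cite{DRX2}.

When $V$ is strongly rational, as it is in \cite{DRX2}, we obtain more. Formula (\ref{intro}) then holds for every compact $G$ and converges absolutely. It reduces to a finite sum of integrals over tori, whose coefficients are twisted $S$-matrix entries for automorphisms of finite order (Theorem \ref{closed}). There is also an explicit Plancherel measure for which $SL_2(\Z)$ acts unitarily (Theorem \ref{unitary}).

The averaging over $G_M$ is the idea of \cite{DRX2}. The modular invariance that it requires is proved by the methods of \cite{Z,DLM2,Mi2}, with pseudo-traces viewed as functionals on an algebra of modes as in \cite{MNT,GZ}. We give that proof because we need twists of infinite order and estimates that are uniform in $h$. The main new difficulty is that $V^G$ must separate a continuum of sectors, and this is overcome in Lemma \ref{local}. The strongly rational case uses Han's theorem that derivations are inner \cite{Ha} and Li's $\Delta$-operator \cite{Li}.

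Our $S$-matrix is restricted in the same sense as that of \cite{DRX2}. If $\dim G>0$ there can be further irreducible $V^G$-modules, such as Heisenberg modules of nonreal weight. They do not occur in (\ref{intro}) and we do not treat them. We do not prove a Verlinde formula.

Section 2 sets up twisted modules, and Section 3 proves modular invariance for commuting pairs in $G$. The irreducible $V^G$-modules are constructed in Section 4, and their $S$-transforms are computed in Section 5. Section 6 treats strongly rational $V$.

\section{Basics}

This section collects the finiteness properties of modules twisted by an automorphism of arbitrary order. Our standing assumptions are:
\begin{enumerate}
\item[(V1)] $V$ is a simple $C_2$-cofinite vertex operator algebra of CFT type, with central charge $c$.
\item[(V2)] $G$ is a compact group of automorphisms of $V$, acting continuously on each $V_n$.
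\end{enumerate}
As $V$ is finitely generated, $G$ is a Lie group. All Haar measures have mass one.

We use Zhu's vertex operators $Y[u,x]=Y(e^{xL(0)}u,e^x-1)=\sum_lu[l]x^{-l-1}$, with conformal vector $\tilde\omega=\omega-\frac c{24}\vac$ and weights $\wt[u]$. They define a vertex operator algebra isomorphic to $V$ \cite{Z}. For homogeneous $u,v$, the vector $u[l]v$ equals $u_lv$ plus vectors of smaller weight.

\begin{de}
Let $g\in G$ and put $V^\alpha=\{u\mid gu=e^{-2\pi i\alpha}u\}$ for $\alpha\in\R/\Z$. A \emph{weak $g$-twisted module} is a space $M$ with operators $u(m)$, for $m\in\alpha$, depending linearly on $u\in V^\alpha$. We require that $u(m)w=0$ for $m\gg0$, that $\vac(m)=\delta_{m,0}$, and that for $l\in\Z$
\begin{multline}\label{jac}
\sum_{j\ge0}(-1)^j\binom lj\Big\{u(m+l-j)v(n-l+j)-(-1)^lv(n-j)u(m+j)\Big\}\\
=\big(\Res_xe^{mx}(e^x-1)^lY[u,x]v\big)(m+n).
\end{multline}
It is a \emph{$g$-twisted module} if it is the direct sum of the generalized eigenspaces $M_s$ of $L(0)=\omega(0)$, and $\bigoplus_{\re s\le R}M_s$ is finite dimensional for all $R$. We call $V$ \emph{$g$-rational} if all $g$-twisted modules are completely reducible.
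\end{de}

Equation (\ref{jac}) is the twisted Jacobi identity for $Y_M(u,z)=\sum u(m)z^{-m-\wt u}$. Put $X(u,z)=\sum_mu(m)e^{-mz}$ and $o(u)=u(0)$, with $o(u)=0$ if $\alpha\ne\Z$. The case $l=0$ gives
\begin{equation}\label{comm}
[u(m),X(v,z)]=e^{mz}\sum_{l\ge0}\frac{m^l}{l!}X(u[l]v,z).
\end{equation}

\begin{de}
Let $\cL\subset\C$ be a discrete subgroup and $\kappa:\cL\to G$ a homomorphism. A \emph{correlation family with monodromy $\kappa$} consists of functions $F(u_1,z_1;\dots;u_n,z_n)$, $n\ge1$. They are multilinear in $u_i\in V$, symmetric in the pairs $(u_i,z_i)$, and holomorphic where $z_i-z_j\notin\cL$ for $i\ne j$. With $U$ denoting a list of further pairs, they satisfy
\begin{enumerate}
\item[(C1)] $F(\vac,z;U)=F(U)$ for nonempty $U$,
\item[(C2)] $F(u,z+x;v,z;U)=\sum_lF(u[l]v,z;U)x^{-l-1}$ for small $x\neq0$,
\item[(C3)] $F(u,z+\ell;U)=F(\kappa(\ell)u,z;U)$ for $\ell\in\cL$.
\end{enumerate}
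\end{de}

As in the untwisted case \cite{FHL}, the matrix coefficients of $X(u_1,z_1)\cdots X(u_n,z_n)$ on a $g$-twisted module converge for $\re z_1>\dots>\re z_n$. They continue to a correlation family with $\cL=2\pi i\Z$ and $\kappa(2\pi i)=g$. Conversely, (C2) yields (\ref{jac}) by integrating $e^{mz_1+nz_2}(e^{z_1-z_2}-1)^lF$ over vertical segments of length $2\pi$ on the two sides of $z_1=z_2$.

Let $\cU=\bigoplus_{d\in\R}\cU_d$ be the free algebra on the symbols $u(m)$, linear in $u$, with $\deg u(m)=-m$. Let $B$ be any finite set of homogeneous $g$-eigenvectors of positive weight that spans $V$ modulo $\C\vac+C_2(V)$. The next lemma is a variant of the spanning theorems in \cite{Bu,Mi2,MNT}.

\begin{lem}\label{span}
Let $w$ be a vector in a weak $g$-twisted module. Then $\sum_{d\le R}\cU_dw$ is finite dimensional for each $R$. For large $d$, the space $\cU_dw$ is spanned by products of $O(\sqrt d)$ modes $b(m)$, $b\in B$, applied to $w$. Finitely generated weak $g$-twisted modules are $g$-twisted modules.
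\end{lem}
\begin{proof}
Filter each $\cU_dw$ by the sum of the weights of the vectors in a monomial, and pass to the direct sum of the associated graded spaces. There the modes commute, by (\ref{comm}). By (\ref{jac}) with $l=-1$, the mode $(u_{-1}v)(n)$ acts as $\sum_mu(m)v(n-m)$. The modes of $L(-1)u$ are multiples of those of $u$, so they act as zero. Since $u_{-2}v=(L(-1)u)_{-1}v$, so do all modes of $C_2(V)$. Thus the graded space is generated from $w$ by the commuting operators $b(m)$, and these vanish for $m$ beyond some bound $m_1$.

Choose $r$ with $b_{-1}^r\vac\in C_2(V)$ for all $b\in B$. Then $\sum_{n_1+\dots+n_r=rm}b(n_1)\cdots b(n_r)=0$. This expresses $b(m)^r$ by monomials with larger $\sum n_i^2$. There are finitely many monomials of given length and degree with indices at most $m_1$, so the rewriting stops. Hence monomials in which no mode occurs $r$ times suffice. Only $O(R)$ of the $b(m)$ with $m\le m_1$ have degree at most $R$, and the first two assertions follow. In particular $L(0)$ acts locally finitely. If $w$ has generalized weight $s$, then $\cU_dw$ has generalized weight $s+d$. This gives the last assertion.
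\end{proof}

Call a weight of a module \emph{lowest} if its real part is minimal. Take the product of all $g$-twisted modules $M$, with one factor for each vector $w\in M$ of lowest weight. The vector $(w)$ of this product is killed by $\cU_d$ for $d<0$, so it generates a weak module. By Lemma \ref{span} it is killed by a nonzero polynomial in $L(0)$. So only finitely many lowest weights occur, and the real parts of all weights have a common lower bound.

Let $\cA_g(s,s')$ be the quotient of $\cU_{s-s'}$ by the elements that kill $M_{s'}$ for every $g$-twisted module $M$. It is zero if $s-s'\notin\R$. Then $\cA_g=\bigoplus_{s,s'}\cA_g(s,s')$ is an algebra with idempotents $1_s\in\cA_g(s,s)$. By the lower bound, $\cA_g1_{s'}$ is a weak module generated by $1_{s'}$. So it is a $g$-twisted module, and its weight spaces $\cA_g(s,s')$ are finite dimensional. An irreducible module is determined by the simple $\cA_g(s,s)$-module $M_s$, where $s$ is its lowest weight. Hence the set $\sM(g)$ of irreducible $g$-twisted modules is finite. Every weight of a module is a weight of an irreducible one. So the $s$ with $1_s\ne0$ lie in finitely many cosets of $\R$, with finitely many in each half-plane $\re s\le R$.

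For $k\in G$, let $M\circ k$ be the $k^{-1}gk$-twisted module on which $u(m)$ acts as $(ku)(m)$. The rule $u(m)\mapsto(ku)(m)$ makes $C_G(g)$ act continuously on each $\cA_g(s,s')$. Therefore, for $M\in\sM(g)$, the group $G_M=\{h\in C_G(g)\mid M\circ h\cong M\}$ is open in $C_G(g)$. Each $h\in G_M$ has a \emph{lift} $\bar h\in GL(M)$, unique up to a scalar, with $\bar hu(m)\bar h^{-1}=(hu)(m)$. The lifts with determinant one on the lowest weight space form a finite central extension $\tilde G_M$ of $G_M$. It is compact and acts continuously on each $M_s$. We write $\sM(g,h)=\{M\in\sM(g)\mid h\in G_M\}$.

\section{Modular invariance}

In this section we prove modular invariance for every pair in the set $P(G)$ of commuting pairs of $G$. The argument follows \cite{Z,DLM2,Mi2}, and uses twisted Weierstrass functions with continuous parameters as in \cite{MTZ}.

Let $q=e^{2\pi i\tau}$ and $\partial=\frac1{2\pi i}\frac d{d\tau}$. For $(g,h)\in P(G)$, let $\cT(g,h)$ be the space of linear functionals $t$ on $\cA_g$ with $t(xy)=t(y\,h(x))$. The \emph{pseudo-trace function} of $t$ is
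\[
Z_t(v,\tau)=\sum_st\big(1_so(v)q^{L(0)-c/24}\big).
\]
A module $M\in\sM(g,h)$ with a lift $\bar h$ gives the functional $t_{M,\bar h}(x)=\tr_Mx\bar h$. Its function is the usual trace $Z_M(v,(g,\bar h),\tau)=\tr_Mo(v)\bar hq^{L(0)-c/24}$. If $V$ is $g$-rational, then $\cA_g=\bigoplus_{M\in\sM(g)}\bigoplus_{s,s'}\operatorname{Hom}(M_{s'},M_s)$, and these functionals form a basis of $\cT(g,h)$.

By a \emph{series} we mean $\sum_sq^sy_s(\tau)$ with polynomial coefficients $y_s$. Its exponents must lie in finitely many cosets of $\R$, with finitely many in each half-plane $\re s\le R$. It \emph{converges} if the degrees of the $y_s$ are bounded and $\sum\|y_s\|x^{\re s}<\infty$ for $0<x<1$. Its values for large $\im\tau$ then determine its coefficients. Let $\cR$ be the ring of convergent series with constant coefficients and real exponents $s\ge0$.

\begin{lem}\label{ode}
Let $A=\sum A_rq^r$ be an $n\times n$ matrix over $\cR$. Every series with $\partial y=Ay$ converges, and every holomorphic solution on the upper half-plane is such a series. If $A$ and $y$ depend on a parameter, with fixed exponents, the convergence also holds for the supremum norm, provided that it does for $A$ and each $y_s$ is bounded.
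\end{lem}
\begin{proof}
The equation says $(s+\partial-A_0)y_s=\sum_{r>0}A_ry_{s-r}$. Let $n_s$ be the algebraic multiplicity of $s$ as an eigenvalue of $A_0$. On polynomial vectors, $s+\partial-A_0$ is onto and has kernel of dimension $n_s$. Solving for $y_s$ raises degrees by at most $n_s$. So the series solutions form an $n$-dimensional space and have degrees at most $n$.

For large $\re s$ we get $\|y_s\|\le\frac C{\re s}\sum_{r>0}\|A_r\|\|y_{s-r}\|$. Fix $x<1$ and a large $R_0>2C\sum\|A_r\|x^r$. The part of $\sum_{\re s\le R}\|y_s\|x^{\re s}$ with $\re s>R_0$ is then at most half of the whole sum. Hence these sums are bounded in $R$. The same estimate works for supremum norms. We have found $n$ independent holomorphic solutions, so there are no others.
\end{proof}

Consider correlation families that depend holomorphically on $\tau$, with
\[
\cL=2\pi i(\Z+\Z\tau),\qquad\kappa(2\pi i)=g,\qquad\kappa(2\pi i\tau)=h^{-1}.
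\]
Let $u$ be fixed by $g$ and $h$, let the points of $U$ be close to $0$, and put $w=-\pi i(1+\tau)$. The elliptic function $F(u,z;U)$ has periods
\[
I_F(u)=\int_w^{w+2\pi i}F(u,z;U)\,dz,\qquad J_F(u)=\int_w^{w+2\pi i\tau}F(u,z;U)\,dz .
\]
Integrating $zF(u,z;U)$ around the period parallelogram gives
\begin{equation}\label{leg}
J_F(u)-\tau I_F(u)=\sum_jF\big(\dots;(z_ju[0]+u[1])u_j,z_j;\dots\big).
\end{equation}
By (C1) and (C2), inserting $\tilde\omega[0]u_j$ has the effect of $\partial/\partial z_j$. The residues of $F(\tilde\omega,z;U)$ add up to zero, so $F$ is translation invariant. Let $\cB(g,h)$ be the space of those families that also satisfy
\begin{enumerate}
\item[(C4)] $\dfrac{\partial F}{\partial\tau}(U)=I_F(\tilde\omega)$.
\end{enumerate}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma=SL_2(\Z)$ put $(g,h)\gamma=(g^ah^c,g^bh^d)$ and
\[
F|\gamma\,(u_j,z_j;\tau)=(c\tau+d)^{-\sum\wt[u_j]}F\Big(u_j,\frac{z_j}{c\tau+d};\gamma\tau\Big).
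\]

\begin{lem}\label{act}
$F\mapsto F|\gamma$ maps $\cB(g,h)$ onto $\cB((g,h)\gamma)$.
\end{lem}
\begin{proof}
Conditions (C1)--(C3) are immediate, and so is (C4) for $\tau\mapsto\tau\pm1$. Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $F'=F|S$. The substitution $z\mapsto z/\tau$ gives
\begin{equation}\label{swap}
I_{F'}(u)=-\tau^{1-\wt[u]}J_F(u)|S,\qquad J_{F'}(u)=\tau^{1-\wt[u]}I_F(u)|S .
\end{equation}
By the chain rule, (\ref{leg}) and (\ref{swap}),
\[
\frac{\partial F'}{\partial\tau}=-\frac1\tau\sum_j\Big(\wt[u_j]+z_j\frac\partial{\partial z_j}\Big)F'+\frac1{\tau^2}I_F(\tilde\omega)|S
=-\frac{J_{F'}(\tilde\omega)-\tau I_{F'}(\tilde\omega)}\tau+\frac{J_{F'}(\tilde\omega)}\tau .
\]
This equals $I_{F'}(\tilde\omega)$.
\end{proof}

On the tube $\re z_1>\dots>\re z_n>\re z_1-2\pi\im\tau$, a family $F\in\cB(g,h)$ has a Fourier expansion
\begin{equation}\label{four}
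F(u_1,z_1;\dots;u_n,z_n)=\sum_{m_1,\dots,m_n}\psi\big(u_1(m_1)\cdots u_n(m_n)\big)e^{-\sum m_jz_j}.
\end{equation}
Here $\psi$ is a linear map from $\cU$ to holomorphic functions of $\tau$. It vanishes on $\cU_d$ for $d\ne0$ and respects (\ref{comm}). Periodicity under $2\pi i\tau$ and (C4) are equivalent to
\begin{equation}\label{kms}
\psi(xy)=q^{\deg x}\psi(y\,h(x)),\qquad\partial\psi(x)=\psi\big((L(0)-c/24)x\big).
\end{equation}
For $t\in\cT(g,h)$, the series $\psi(x)=\sum_st(1_sx1_sq^{L(0)-c/24})$ has the same properties. Let $F_t$ be the series that (\ref{four}) attaches to it. Each coefficient of $F_t$ is a matrix coefficient of a module $\cA_g1_s$, hence a correlation family for $2\pi i\Z$.

On the weight spaces of $V^\alpha$ define operator-valued functions
\[
P_l(z)=\sum_{0\ne m\in\alpha}\frac{m^l}{l!}e^{-mz}(1-q^mh^{-1})^{-1},\qquad0<\re z<2\pi\im\tau .
\]
Expand $P_0$ in nonnegative powers of $q$. The constant term is $e^{-m_0z}/(1-e^{-z})$, where $m_0$ is the least positive element of $\alpha$. The rest converges absolutely for $|\re z|<2\pi\im\tau$, uniformly in $h\in C_G(g)$. Also $P_l=(-d/dz)^lP_0/l!$. Hence $P_l(z)=z^{-l-1}+\sum_{j\ge0}E_{l,j}z^j$, where the entries of $E_{l,j}$ lie in $\cR$. The difference $P_0(z+2\pi i\tau)-h^{-1}P_0(z)$ is constant, so $P_l$ extends meromorphically with poles only on $\cL$. We omit the mode $m=0$ even when $1-h^{-1}$ is invertible. This is what makes the estimates uniform in $h$.

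\begin{lem}\label{red}
Let $F\in\cB(g,h)$ or $F=F_t$, and put $y=(F(b,z))_{b\in B\cup\{\vac\}}$. Then $\partial y=Ay$ for a matrix $A$ over $\cR$ that depends only on $(g,h)$. Every $F(U)$ is a linear combination of the entries of $y$, with coefficients that are polynomials in the entries of the $E_{l,j}$ and of the $P_l(z_i-z_j)$. These polynomials do not depend on $h$, and the entries of $A$ are such polynomials in the $E_{l,j}$.
\end{lem}
\begin{proof}
For $m\ne0$, (\ref{kms}) gives $\psi(u(m)x)=\psi([u'(m),x])$ with $u'=(1-q^mh^{-1})^{-1}u$. Together with (\ref{comm}) this is Zhu's recursion
\begin{equation}\label{rec}
F(u,z;U)=F_0(u;U)+\sum_j\sum_{l\ge0}F\big(\dots;(P_l(z-z_j)u)[l]u_j,z_j;\dots\big),
\end{equation}
where $F_0(u;U)$ is the Fourier coefficient of $u(0)$. Let $U$ have $n$ points. The constant term of (\ref{rec}) at $z=z_1$ expresses $F_0(u;U)$ by $n$-point functions. So (\ref{rec}) reduces $(n+1)$-point functions to $n$-point functions.

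For $n=1$, the coefficient of $z-z_1$ gives
\[
F(u[-2]v,z)=\sum_{l\ge0}F\big((E_{l,1}u)[l]v,z\big).
\]
The vectors on the right, and also $u[-2]v-u_{-2}v$, have smaller weight than $u_{-2}v$. By induction on the weight, all one-point functions reduce to $y$. Finally $\partial F(v,z)=F_0(\tilde\omega;v,z)$, which reduces in the same way.
\end{proof}

\begin{thm}\label{mod}
Let $(g,h)\in P(G)$.

(1) The series $F_t$ converge, and $t\mapsto F_t$ is an isomorphism $\cT(g,h)\to\cB(g,h)$. The function $Z_t$ determines $t$.

(2) For $\gamma\in\Gamma$ there is an isomorphism $\rho(\gamma):\cT(g,h)\to\cT((g,h)\gamma)$ with $F_t|\gamma=F_{\rho(\gamma)t}$.

(3) Let $M\in\sM(g)$ and write $F_{t_{M,\bar h}}=\sum_sq^sF_s$. Then $\sum_s\sup_{\bar h\in\tilde G_M}|q^sF_s(U)|$ converges locally uniformly on the region
\begin{equation}\label{region}
|\re(z_i-z_j)|<2\pi\im\tau,\qquad z_i-z_j\notin2\pi i\Z\quad(i\ne j).
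\end{equation}
The function $F_{t_{M,\bar h}}(U)$ is jointly continuous in $\bar h$, $\tau$ and the $z_j$ on its whole domain.
\end{thm}
\begin{proof}
By Lemmas \ref{red} and \ref{ode}, $F_t(U)$ converges absolutely and locally uniformly on (\ref{region}), and it continues to all points with $z_i-z_j\notin\cL$. The bounds are uniform in $h$, which proves (3). Symmetry, (C1), (C2) and periodicity under $2\pi i$ hold for each coefficient. The remaining conditions are (\ref{kms}). So $F_t\in\cB(g,h)$. The coefficient of $q^{s-c/24}$, evaluated at $\tau=0$, recovers $t$ on $\cA_g(s,s)$, and $t$ vanishes on the other components. By Lemma \ref{red}, $Z_t$ determines $F_t$.

Conversely let $F\in\cB(g,h)$. The same lemmas expand it on (\ref{region}) as $\sum_sq^{s-c/24}F_s$. The exponents satisfy $\re s\ge s_0$, and the $F_s$ have degree at most $n_0$ in $\tau$, with $s_0$ and $n_0$ independent of $U$. By uniqueness of expansions each $F_s$ is a correlation family for $2\pi i\Z$. By (\ref{kms}) its Fourier coefficients $\psi_s$ satisfy
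\begin{equation}\label{kms2}
\psi_s(xy)=\psi_{s+\deg y}(y\,h(x)),\qquad\partial\psi_s(x)=\psi_s\big(x(L(0)-s)\big).
\end{equation}
Let $N$ be the quotient of $\cU$ by the left ideal $\{y\mid\psi_s(\cU y)=0\}$. By (\ref{kms2}) it is zero in degrees less than $s_0-\re s$. Condition (C2) for $F_s$ gives (\ref{jac}) on $N$. So $N$ is a weak module generated by the class of $1$, and it is a $g$-twisted module by Lemma \ref{span}. By (\ref{kms2}), $(L(0)-s)^{n_0+1}$ kills the generator. Hence $\psi_s$ factors through $\cA_g(s,s)$.

Define $t$ on $\cA_g(s,s)$ as the value of $\psi_s$ at $\tau=0$. The first equation in (\ref{kms2}) says that $t\in\cT(g,h)$. The second gives $\psi_s(x)=t(1_sxe^{2\pi i\tau(L(0)-s)})$, so $F=F_t$. This proves (1), and (2) follows from Lemma \ref{act}.
\end{proof}

If $V$ is $h$-rational and $M\in\sM(g,h)$, we may therefore define numbers $S_{M,N}$ by
\begin{equation}\label{SMN}
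Z_M(v,(g,\bar h),-1/\tau)=\tau^{\wt[v]}\sum_{N\in\sM(h,g^{-1})}S_{M,N}Z_N(v,(h,\overline{g^{-1}}),\tau).
\end{equation}
They depend on the chosen lifts. For regular $V$ and $g,h$ of finite order they are the entries of \cite{DLM2}.

\section{Irreducible modules for $V^G$}

We now decompose twisted modules over $V^G$. For finite $G$ the result is in \cite{MT,DRX1}, and for the module $V$ itself it is in \cite{DLM1}. We first show that one-point functions detect monodromy.

Let $E\subset V$ be finite dimensional and $\xi\in E^*$. Since $V$ is simple, the density theorem provides a linear combination of products $a^1[l_1]\cdots a^r[l_r]$ that sends every $u\in E$ to $\xi(u)\vac$. By (C1) and (C2), it follows that for every correlation family
\begin{equation}\label{extract}
\xi(u)F(U)=\sum\Res_{x_1}\cdots\Res_{x_r}x_1^{l_1}\cdots x_r^{l_r}F(a^1,z+x_1;\dots;a^r,z+x_r;u,z;U).
\end{equation}
The finite sum on the right is the same for all $F$ and all $u\in E$.

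\begin{lem}\label{local}
Let $\nu$ be a finite complex measure on a space $\Omega$. For $\omega\in\Omega$ let $F_\omega$ be a correlation family for $\cL$ with monodromy $\kappa_\omega$. Suppose that $\kappa_\omega$ and $F_\omega(U)$ are measurable in $\omega$, and that $F_\omega(U)$ is bounded in $\omega$, locally uniformly in the $z_j$. If $\int F_\omega(v,z)\,d\nu=0$ for all $v\in V$ and all $z$, then
\[
\int p(\kappa_\omega)F_\omega(U)\,d\nu=0
\]
for all $U$ and all bounded Borel functions $p$ on $\operatorname{Hom}(\cL,G)$.
\end{lem}
\begin{proof}
The integrals $\int F_\omega(U)\,d\nu$ are holomorphic on connected domains and satisfy (C2). By induction on the number of points they all vanish.

Let $E$ be $G$-stable, and replace $u$ by $\kappa_\omega(\ell)u$ in (\ref{extract}). By (C3), this amounts to replacing the pair $(u,z)$ on the right by $(u,z+\ell)$. So the right side is a fixed combination of contour integrals of $F_\omega$, and
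\[
\int\xi(\kappa_\omega(\ell)u)F_\omega(U)\,d\nu=0 .
\]
Thus the measure $\xi(\kappa_\omega(\ell)u)\,d\nu$ again satisfies the hypothesis. Iterating, we get the assertion whenever $p$ is a polynomial in the matrix coefficients of the $\kappa(\ell)$. These polynomials separate points. They are closed under complex conjugation, because $\kappa(-\ell)$ is the adjoint of $\kappa(\ell)$ for an invariant inner product on $E$. By the Stone--Weierstrass theorem, the image of the measure $F_\omega(U)\,d\nu$ on $\operatorname{Hom}(\cL,G)$ is zero.
\end{proof}

Let $\Lambda_M$ be the set of irreducible characters of $\tilde G_M$ on which the scalars in $\tilde G_M$ act as they do on $M$. We extend $\lambda\in\Lambda_M$ to all lifts by $\lambda(z\bar h)=z\lambda(\bar h)$. Let $W_\lambda$ be the corresponding representation. Then
\[
M=\bigoplus_{\lambda\in\Lambda_M}W_\lambda\otimes M_\lambda ,
\]
and each $M_\lambda$ is a $V^G$-module. The group $G$ acts on the pairs $(M,\lambda)$, and conjugate pairs give isomorphic $V^G$-modules.

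\begin{thm}\label{irr}
(1) Let $M^1,\dots,M^r$ be irreducible twisted modules in distinct $G$-orbits, and put $E_i=\bigoplus_{\re s\le R}M^i_s$. The modes $v(m)$ with $v\in V^G$, restricted and projected to the $E_i$, span $\bigoplus_i\End(E_i)^{\tilde G_{M^i}}$.

(2) Each $M_\lambda$ is a nonzero irreducible $V^G$-module. Two of them are isomorphic only if the pairs $(M,\lambda)$ are conjugate.
\end{thm}
\begin{proof}
(1) We may assume that any two of the twists $g_i$ are equal or not conjugate. Let $\xi_i$ be $\tilde G_{M^i}$-invariant functionals on $\End(E_i)$ with $\sum_i\xi_i(v(m))=0$ for all $v\in V^G$ and all $m$. We must show that $\xi_i=0$. For $k\in G$ the family
\[
F_{i,k}(U)=\xi_i\big(X(ku_1,z_1)\cdots X(ku_n,z_n)\big)
\]
has monodromy $k^{-1}g_ik$. Since $\int_Gkv\,dk\in V^G$, we have $\sum_i\int_GF_{i,k}(v,z)\,dk=0$ for all $v\in V$. Apply Lemma \ref{local} with $p$ supported on the conjugacy class $C_G(g)\backslash G$ of one of the twists $g$. It shows that the continuous function $k\mapsto\sum_{g_i=g}\int_{C_G(g)}F_{i,hk}(U)\,dh$ is zero. Taking $k=1$ we obtain
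\[
\sum_{g_i=g}\int_{C_G(g)}\xi_i(h(x))\,dh=0\qquad(x\in\cU).
\]
As $\xi_i$ is invariant, its integral is the average of the values of $\xi_i$ on the action of $x$ on the finitely many modules $M^i\circ h$, $h\in G_{M^i}\backslash C_G(g)$. All these modules are irreducible and pairwise inequivalent. The density theorem gives $\xi_i=0$.

(2) By (1), only $M_\lambda\ne0$ remains to be shown. Let $W\subset M$ be an irreducible $\tilde G_M$-submodule and $E\subset V$ a finite dimensional $G$-submodule. The map $u\otimes w\mapsto X(u,z)w$ on $E\otimes W$ is equivariant. It is injective, because by (\ref{extract}) the equation $\sum X(u_i,z)w_i=0$ implies $\sum\xi(u_i)w_i=0$ for all $\xi\in E^*$. So every constituent of $E\otimes W$ occurs in $M$. Every irreducible representation of $G$ occurs in $V$ \cite{DLM1}, hence so does every irreducible representation of $G_M$. Now $W_\lambda\otimes W^*$ is a representation of $G_M$, and $W_\lambda\subset(W_\lambda\otimes W^*)\otimes W$.
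\end{proof}

\section{$S$-matrix}

In this section we compute the $S$-transform of $Z_{M_\lambda}(v,\tau)=\tr_{M_\lambda}o(v)q^{L(0)-c/24}$. If $t\in\cT(h,g^{-1})$, then $t$ is symmetric on the $g$-fixed subalgebra of $\cA_h$, and this subalgebra contains the modes of $V^G$. So the restriction of $Z_t$ to $V^G$ is an untwisted pseudo-trace function of $V^G$, carried by the $h$-twisted sector.

\begin{thm}\label{main}
Assume (V1) and (V2). Let $g\in G$, $M\in\sM(g)$ and $\lambda\in\Lambda_M$, and let $v\in V^G$ be homogeneous for $\wt[\,\cdot\,]$. Then $Z_{M_\lambda}(v,\tau)$ converges on the upper half-plane, and
\begin{align}
Z_{M_\lambda}(v,\tau)&=\int_{G_M}\lambda(\bar h^{-1})Z_M(v,(g,\bar h),\tau)\,dh,\label{avg}\\
Z_{M_\lambda}(v,-1/\tau)&=\tau^{\wt[v]}\int_{G_M}\lambda(\bar h^{-1})Z_{\rho(S)t_{M,\bar h}}(v,\tau)\,dh .\label{gen}
\end{align}
The integrands are continuous class functions of $h$, independent of the lift $\bar h$. If $V$ is $h$-rational for almost all $h\in G_M$, then (\ref{intro}) holds, and its sum over $\mu$ converges absolutely for each such $h$.
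\end{thm}
\begin{proof}
The operator $o(v)$ commutes with $\tilde G_M$. On each weight space, $\tr o(v)\bar h=\sum_\lambda\lambda(\bar h)\tr_{M_\lambda}o(v)$. So (\ref{avg}) holds coefficientwise, by orthogonality of characters. Theorem \ref{mod}(3) gives continuity and allows the sum over weights to be taken under the integral. Evaluating (\ref{avg}) at $-1/\tau$ and applying Theorem \ref{mod}(2) gives (\ref{gen}).

If $V$ is $h$-rational, the integrand of (\ref{gen}) is given by (\ref{SMN}). It remains to justify
\[
Z_N(v,(h,\overline{g^{-1}}),\tau)=\sum_{\mu\in\Lambda_N}\mu(\overline{g^{-1}})Z_{N_\mu}(v,\tau).
\]
This holds coefficientwise. By the Cauchy--Schwarz inequality and Parseval's identity on $\tilde G_N$,
\begin{equation}\label{CS}
\sum_\mu\dim W_\mu\,\big|\tr_{(N_\mu)_s}o(v)\big|\le\dim N_s\cdot\max_{\bar k\in\tilde G_N}\big|\tr_{N_s}o(v)\bar k\big| .
\end{equation}
By Theorem \ref{mod}(3), both factors on the right are summable against $x^{\re s}$ for every $x<1$. Hence so is their product.
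\end{proof}

To call this an $S$-matrix, we need to know that such expansions are unique. The next result applies to (\ref{avg}) and (\ref{gen}) by Theorem \ref{mod}(3).

\begin{prop}\label{unique}
Let $\nu$ be a finite complex measure on $\Omega$. Let $x_\omega\in P(G)$ and $t_\omega\in\cT(x_\omega)$ be such that the families $F_{t_\omega}$ are measurable and bounded as in Lemma \ref{local}. If $\int Z_{t_\omega}(v,\tau)\,d\nu=0$ for all $v\in V^G$, then
\[
\int_\Omega\int_Gp(k^{-1}x_\omega k)Z_{t_\omega}(kv,\tau)\,dk\,d\nu=0
\]
for all $v\in V$ and all bounded Borel functions $p$ on $P(G)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{local} on $\Omega\times G$, with $\cL=2\pi i(\Z+\Z\tau)$, to the families $F_{t_\omega}(ku_1,z_1;\dots;ku_n,z_n)$. Their monodromy is given by $k^{-1}x_\omega k$. Their integrated one-point functions vanish because $\int_Gkv\,dk\in V^G$.
\end{proof}

Take $v\in V^G$, and let $p$ be the indicator function of a conjugation invariant set. We see that the part of (\ref{gen}) coming from any Borel set of conjugacy classes of twists is the same in every expansion of this kind. Within one sector, the coefficients of the inequivalent $Z_{N_\mu}$ are determined by Theorem \ref{irr}(1).

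\begin{ex}
Let $V$ be the even part of a pair of symplectic fermions, which is $C_2$-cofinite but not rational \cite{A}. Let $G=U(1)$ act through the fermion charge, so that $V^G$ is the singlet algebra with $c=-2$. For $v=\vac$, formula (\ref{avg}) and its $S$-transform become
\[
Z_{V^G}(\vac,\tau)=\int_0^1\frac{\theta_1(x,\tau)\,dx}{2\eta(\tau)\sin\pi x},\qquad
Z_{V^G}(\vac,-1/\tau)=\int_0^1\sum_{y\in x+\frac12+\Z}\frac{q^{y^2/2}}{2\eta(\tau)\cos\pi y}\,dx .
\]
Compare \cite{CrM}. The single terms have poles, which cancel in the sum. So without rationality the sum over modules must be taken before the integral.
\end{ex}

\section{Strongly rational vertex operator algebras}

We now assume in addition that $V$ is rational and self-dual, that is, strongly rational. This includes every $V$ considered in \cite{DRX2}. We use three known results.
\begin{enumerate}
\item[(R1)] If $K\subset G$ is finite abelian, then $V^K$ is strongly rational \cite{CM}. If $g$ has finite order, then $V$ is $g$-rational, and $c$ and the weights of $g$-twisted modules are rational \cite{Mc,DLM2}.
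\item[(R2)] The $S$-matrix of a strongly rational vertex operator algebra is unitary \cite{DLN}.
\item[(R3)] The map $a\mapsto a_0$ is an isomorphism from $V_1$ onto the Lie algebra of derivations of $V$ \cite{Ha}.
\end{enumerate}
For a torus $T\subset G$ put $\ft=\{a\in V_1\mid2\pi ia_0\in\Lie T\}$ and $Q=\{a\in\ft\mid e^{2\pi ia_0}=1\}$. By (R3), $T\cong\ft/Q$, and $C_G(T)$ fixes $\ft$ pointwise. Self-duality gives $L(1)V_1=0$, so the vectors of $\ft$ have $\wt[a]=1$. Write $a_1b=\langle a,b\rangle\vac$.

Let $M$ be a $g$-twisted module, $T\subset C_G(g)$ and $a\in\ft$. In our coordinates Li's construction \cite{Li} is
\[
X^a(u,z)=X(e^{za[0]+a[1]}u,z).
\]
The commutator formula gives $e^{za[0]+a[1]}Y[u,x]=Y[e^{(z+x)a[0]+a[1]}u,x]e^{za[0]+a[1]}$. So $X^a$ satisfies (\ref{jac}) and defines a weak $ge^{2\pi ia_0}$-twisted module $M^a$. On it, $L(0)$ and $b(0)$, for $b\in\ft$, act as
\begin{equation}\label{shift}
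L(0)+a(0)+\tfrac12\langle a,a\rangle,\qquad b(0)+\langle a,b\rangle .
\end{equation}
It has the same submodules as $M$. By Lemma \ref{span} it is a twisted module if $M$ is finitely generated, and $(M^a)^{-a}=M$.

A closed abelian subgroup of $G$ is the product of a torus and a finite group. So every $g\in G$ equals $g_0e^{2\pi ia_0}$, with $g_0$ of finite order and $a$ in the Lie algebra of a torus commuting with $g_0$. By (R1), \emph{$V$ is $g$-rational for every $g\in G$}.

The next result is a twisted form of the Jacobi transformation laws in \cite{KT,Mi1}.

\begin{prop}\label{flow}
Let $(g,h)\in P(G)$, let $T\subset C_G(g,h)$ be a torus, and let $a,b\in\ft$. Fix lifts $\bar h$ on $M\in\sM(g,h)$ and $\overline{g^{-1}}$ on $N\in\sM(h,g^{-1})$. Give $M^a$ the lift $\bar he^{2\pi ib(0)}$ and $N^b$ the lift $\overline{g^{-1}}e^{-2\pi ia(0)}$, where the zero modes are those of $M$ and $N$. Then, for the pair $(ge^{2\pi ia_0},he^{2\pi ib_0})$,
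\[
S_{M^a,N^b}=e^{-2\pi i\langle a,b\rangle}S_{M,N}.
\]
\end{prop}
\begin{proof}
The $M^a$ exhaust $\sM(ge^{2\pi ia_0},he^{2\pi ib_0})$, and similarly for the $N^b$. By (\ref{shift}), the family attached to $M^a$ is
\begin{equation}\label{Fab}
F_M^{a,b}(U)=\tr_MX^a(u_1,z_1)\cdots X^a(u_n,z_n)\,\bar h\,e^{2\pi i(b+\tau a)(0)}q^{L(0)+\langle a,a\rangle/2-c/24}.
\end{equation}
The operator $e^{2\pi ib(0)}$ is a lift of an element of $T$, so $\ft$ acts semisimply on $M$. Split the trace according to the weight $s$ and the eigenvalue $\chi$ of $\ft$. For $a=b=0$ each term is a Fourier coefficient of $F_s$ along the preimage of $T$ in $\tilde G_M$. It is therefore bounded by the supremum in Theorem \ref{mod}(3). By Lemma \ref{span}, with $B$ consisting of $T$-eigenvectors, we have $|\chi|=O(\sqrt{\re s})$. The $\chi$ lie in one coset of a lattice. Hence the split series (\ref{Fab}) converges absolutely on (\ref{region}), locally uniformly also in $a$ and $b$. It is analytic in $a$ and $b$.

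Let $\nabla_a$ and $\nabla_b$ be the derivatives in $a$ and in $b$ along a vector $u\in\ft$. The insertion of $2\pi i(u(0)+\langle a,u\rangle)$ gives $I_F(u)$. So (\ref{Fab}) and (\ref{leg}) show that $F=F_M^{a,b}$ satisfies
\[
\nabla_aF=J_F(u),\qquad\nabla_bF=I_F(u)-2\pi i\langle a,u\rangle F .
\]
By (\ref{swap}), $F'=F|S$ satisfies
\[
\nabla_aF'=-I_{F'}(u),\qquad\nabla_bF'=J_{F'}(u)-2\pi i\langle a,u\rangle F'.
\]
The first pair of equations, applied to $N$, shows that each family $e^{-2\pi i\langle a,b\rangle}F_N^{b,-a}$ satisfies the second pair. For each $(a,b)$ these families form a basis of the space that contains $F'$. So the coordinates of $F'$ in this basis are smooth and have zero derivatives. At $a=b=0$ they are the $S_{M,N}$.
\end{proof}

To control all commuting pairs at once, we group them as in \cite{BFM}. A \emph{flat} is a set $\Xi=gT\times hT$, where $(g,h)\in P(G)$ and $T$ is a maximal torus of $C_G(g,h)$. Let $\cW_\Xi$ be its stabilizer under conjugation, modulo $T$. Call a lift \emph{unitary} if its eigenvalues have modulus one. The elements of $\tilde G_M$ are unitary.

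\begin{lem}\label{flats}
(1) There are finitely many flats up to conjugacy. Each contains a pair of finite order, and each $\cW_\Xi$ is finite. The group $\Gamma$ permutes the flats and preserves their Haar measures.

(2) All twisted modules have real weights. If $g,h$ have finite order and the lifts $\bar h$, $\overline{g^{-1}}$ in Proposition \ref{flow} are unitary, then so are the lifts on $M^a$ and $N^b$, and $\langle a,b\rangle$ is real.

(3) For fixed $u_j$, the sums $\sum_s|q^sF_s(U)|$ are bounded, locally uniformly on (\ref{region}), as $F$ runs over all $F_{t_{M,\bar h}}$ with $(g,h)\in P(G)$, $M\in\sM(g,h)$ and $\bar h$ unitary.
\end{lem}
\begin{proof}
(1) The action of $G$ on the compact manifold $G\times G$ has finitely many orbit types. So there are finitely many groups $C=C_G(g,h)$ up to conjugacy. The elements $g,h$ lie in the center of $C$, whose identity component lies in $T$. This leaves finitely many cosets $gT$ and $hT$, and each contains an element of finite order.

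A vector $\xi$ in the Lie algebra of the stabilizer of $\Xi$ commutes with $T$ and has $(\Ad g-1)\xi\in\Lie T$. Then $(\Ad g-1)^2\xi=0$, so $\xi$ is fixed by $g$, and likewise by $h$. Hence $\xi\in\Lie T$. The last assertion holds because $(g,h)$ and $(g,h)\gamma$ have the same centralizer.

(2) Let $g$ have finite order and $a\in\mathbb Q\otimes Q$. For $n\in\Z$ the twist of $M^{na}$ has finite order. By (R1) and (\ref{shift}), the numbers $s+n\chi(a)+n^2\langle a,a\rangle/2$ are rational for all $n$. So $\chi(a)$ and $\langle a,a\rangle$ are rational. By linearity and polarization, $\chi$ and $\langle\,,\rangle$ are real on $\ft$. All the assertions follow.

(3) By (1) and (2), up to conjugation and phases these families are finitely many $F_M^{a,b}$, with $(a,b)$ in a compact set. Now use the convergence of (\ref{Fab}) and the compactness of $G$.
\end{proof}

We can now give the kernel in closed form. Fix $M\in\sM(g)$. Choose elements $h_1,\dots,h_r$ of finite order that represent the components of $G_M$ up to conjugacy in $G_M$. Let $T_j$ be a maximal torus of $C_{G_M}(h_j)$. Let $\cW_j$ be the stabilizer of $h_jT_j$ under conjugation by $G_M$, modulo $T_j$. For $b\in\ft_j$ put
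\[
D_j(b)=\big|\det\big(1-\Ad(h_je^{2\pi ib_0})\big)\big|_{\Lie G_M/\Lie T_j}.
\]

\begin{thm}\label{closed}
Let $V$ be strongly rational and $G$ compact. For $\lambda\in\Lambda_M$ and $v\in V^G$, formula (\ref{intro}) holds and converges absolutely. Moreover
\begin{multline}\label{cl}
Z_{M_\lambda}(v,-1/\tau)=\tau^{\wt[v]}\sum_{j=1}^r\frac1{|\cW_j|}\int_{\ft_j/Q_j}D_j(b)\,\lambda\big((\bar h_je^{2\pi ib(0)})^{-1}\big)\\
\times\sum_{N\in\sM(h_j,g^{-1})}S_{M,N}\sum_{\mu\in\Lambda_{N^b}}\mu(\overline{g^{-1}})\,Z_{(N^b)_\mu}(v,\tau)\,db .
\end{multline}
The finitely many constants $S_{M,N}$ here are twisted $S$-matrix entries for pairs of finite order.
\end{thm}
\begin{proof}
Since $V$ is $h$-rational for all $h$, Theorem \ref{main} gives (\ref{intro}). By Proposition \ref{flow} and Lemma \ref{flats}, the entries $S_{M,N}$ for unitary lifts are bounded, and so is $|\sM(h)|$. By (\ref{CS}) and Lemma \ref{flats}(3), the sum over $\mu$ is bounded in absolute value, termwise, by a convergent series whose sum is bounded in $h$. So (\ref{intro}) converges absolutely.

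Conjugation maps $G_M/T_j\times h_jT_j$ onto the conjugates of the component of $h_j$, with Jacobian $D_j$ and generic degree $|\cW_j|$. This gives Weyl's integration formula for class functions on a disconnected group (see \cite{S,W}):
\[
\int_{G_M}f(h)\,dh=\sum_j\frac1{|\cW_j|}\int_{\ft_j/Q_j}D_j(b)f(h_je^{2\pi ib_0})\,db .
\]
Apply it to (\ref{gen}), and use Proposition \ref{flow} with $a=0$. This proves (\ref{cl}).

Finally, the identity component of the closure of $\langle g\rangle$ is central in $G_M$, so it lies in $T_j$. Thus $g=g_0e^{2\pi ia_0}$ with $g_0$ of finite order and $a\in\ft_j$. By Proposition \ref{flow} with $b=0$, the $S_{M,N}$ are entries for the pair $(g_0,h_j)$, for suitable lifts.
\end{proof}

If $G$ is finite, then $T_j=1$ and $\cW_j=C_{G_M}(h_j)$, and (\ref{cl}) is \cite[Theorem 5.2]{DRX2}.

We turn to unitarity. Give $\cT(g,h)$ the inner product for which the $t_{M,\bar h}$ with unitary lifts are orthonormal. Define a finite measure on $P(G)$ by
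\[
\int f\,d\sigma=\sum_\Xi\frac1{|\cW_\Xi|}\int_\Xi\int_Gf(k^{-1}xk)\,dk\,dx ,
\]
where $\Xi$ runs over the flats up to conjugacy. Let $\cH$ be the Hilbert space of measurable sections $x\mapsto t_x\in\cT(x)$ with $t_{k^{-1}xk}=t_x\circ k$ and $\int\|t_x\|^2d\sigma<\infty$. Measurability refers to the functions $Z_{t_x}(v,\tau)$. For $t\in\cH$ put
\[
\mathbf Z_t(v,\tau)=\int_{P(G)}Z_{t_x}(v,\tau)\,d\sigma(x),\qquad v\in V^G .
\]
By (\ref{CS}) and Lemma \ref{flats}(3), this is an absolutely convergent superposition of the functions $Z_{M_\lambda}$. For finite $G$, $\sigma$ is the counting measure divided by $|G|$, and by (\ref{avg}) the $Z_{M_\lambda}$ correspond to an orthonormal basis of $\cH$.

\begin{thm}\label{unitary}
Let $V$ be strongly rational and $G$ compact. The map $t\mapsto\mathbf Z_t$ is injective on $\cH$. Its image is stable under the modular group, and the resulting action of $\Gamma$ on $\cH$ is unitary.
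\end{thm}
\begin{proof}
By Lemma \ref{flats}(3) and (C3), the families $F_{t_x}/\|t_x\|$ are locally uniformly bounded. So Proposition \ref{unique} applies with $d\nu=\|t_x\|\,d\sigma$. If $\mathbf Z_t=0$, then by equivariance it gives $\int p(x)Z_{t_x}(v,\tau)\,d\sigma=0$ for all $p$ and all $v\in V$. Using countably many $(v,\tau)$, we find $Z_{t_x}=0$, and hence $t_x=0$, for almost all $x$.

The maps $\rho(\gamma)$ commute with conjugation, and $\sigma$ is $\Gamma$-invariant by Lemma \ref{flats}(1). So $\mathbf Z_t|\gamma$ comes from the section whose value at $x\gamma$ is $\rho(\gamma)t_x$. It remains to show that $\rho(\gamma):\cT(x)\to\cT(x\gamma)$ is unitary. The map $\tau\mapsto\tau+1$ multiplies a lift by $e^{2\pi i(L(0)-c/24)}$, and this preserves unitary lifts because the weights are real.

For $\gamma=S$, Proposition \ref{flow} and Lemma \ref{flats} reduce us to a pair $(g,h)$ of finite order. Let $K=\langle g,h\rangle$ and $M\in\sM(g,h)$. Then $K_M=K$. The group $\tilde K_M$ is abelian, because the lift $e^{2\pi iL(0)}$ of $g$ commutes with $\bar h$. So for $v\in V^K$ we have
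\[
Z_M(v,(g,\bar h),\tau)=\sum_\lambda\lambda(\bar h)Z_{M_\lambda}(v,\tau),
\]
a sum of $|K|$ terms with $|\lambda(\bar h)|=1$. By Theorem \ref{irr} for $K$, all these $V^K$-modules are irreducible and inequivalent as $M$ and $\lambda$ vary. Declare the irreducible trace functions of $V^K$ to be orthonormal. Then $t\mapsto|K|^{-1/2}Z_t|_{V^K}$ is an isometry on $\cT(g,h)$, and likewise on $\cT(h,g^{-1})$. By (R1) and (R2), $S$ acts unitarily on the trace functions of $V^K$. Hence $\rho(S)$ is unitary.
\end{proof}

For connected groups the formulas involve only the $S$-matrix of $V$. Let $G$ be connected, with maximal torus $T$, Weyl group $\cW$ and Weyl denominator $\Delta$. For $M\in\sM(1)$ and $a\in\ft$, let $M(a,\chi)$ be the $\chi$-eigenspace of $\ft$ on $M$, regarded as a $V^G$-submodule of $M^a$. For almost all $a$ the centralizer of $e^{2\pi ia_0}$ is $T$. The $M(a,\chi)$ are then the irreducible summands of $M^a$, by Theorem \ref{irr}.

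\begin{coro}\label{conn}
Let $V$ be strongly rational and $G$ connected. For $M\in\sM(1)$ and $v\in V^G$,
\begin{align*}
Z_{M_\lambda}(v,-\tfrac1\tau)&=\frac{\tau^{\wt[v]}}{|\cW|}\int_{\ft/Q}|\Delta(b)|^2\lambda(e^{-2\pi ib(0)})\sum_{N\in\sM(1)}S_{M,N}Z_{N^b}(v,\tau)\,db,\\
Z_{M(a,\chi)}(v,-\tfrac1\tau)&=\tau^{\wt[v]}\int_{\ft/Q}\sum_{N\in\sM(1)}\sum_{\chi'}S_{M,N}\,e^{-2\pi i(\langle a,b\rangle+\chi(b)+\chi'(a))}Z_{N(b,\chi')}(v,\tau)\,db .
\end{align*}
The second kernel defines a unitary operator on the $L^2$-space of the isomorphism classes of the $M(a,\chi)$, for the measure $|\cW|^{-1}\sum_{M,\chi}da$.
\end{coro}
\begin{proof}
The first formula is (\ref{cl}) for $g=1$. The second is (\ref{intro}) for the group $T$, combined with Proposition \ref{flow}. The flat $T\times T$ is fixed by $\Gamma$, and its group $\cW_\Xi$ is $\cW$. So the sections supported on its conjugates form a $\Gamma$-stable subspace of $\cH$. Expanding them in Fourier series in the second variable identifies this subspace with the $\cW$-invariant square integrable functions of $(M,a,\chi)$. Now apply Theorem \ref{unitary}.
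\end{proof}

\begin{ex}
Let $V=V_{\Z\alpha}$ with $\langle\alpha,\alpha\rangle=2$, and $G=SO(3)$. Then $V^G=L(1,0)$, and the multiplicity space of spin $j$ in $V$ is $L(1,j^2)$. Put $b=x\alpha/2$ with $0<x<1$. The two modules $N^b$ add up to $\bigoplus_{n\in\Z}L(1,(x+n)^2/4)$, and $S_{V,N}=1/\sqrt2$. Corollary \ref{conn} gives
\[
Z_{L(1,j^2)}(v,-1/\tau)=2\sqrt2\,\tau^{\wt[v]}\int_0^\infty\sin(\pi x)\sin((2j+1)\pi x)\,Z_{L(1,x^2/4)}(v,\tau)\,dx ,
\]
which is the kernel of \cite{ZZ} at $c=1$.
\end{ex}

\end{document}
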